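# Calkin representations for $L^p$: exact interpolation, failure of Kaplansky density, and non-reflexive weak closures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Scalars are real or complex. Let $1<p<\infty$, let $q$ be the conjugate exponent, and write $L^p=L^p[0,1]$. Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. "For most $n$" means for all $n$ in some member of $\mathcal U$. Put
$$Y=\widehat{L^p}=\{(x_n)_{\mathcal U}\in (L^p)^{\mathcal U}:\ w\text{-}\lim_{\mathcal U}x_n=0\}.$$
The *Calkin representation* sends $T\in B(L^p)$ to the restriction $\widehat T$ of $T^{\mathcal U}$ to $Y$. We study the weak operator closure of its range and the bounded part of that closure:
$$\mathfrak A_{\mathcal U}=\overline{\{\widehat T:T\in B(L^p)\}}^{\,WOT},\qquad 
\mathfrak B_{\mathcal U}=\bigcup_{r>0}\overline{\{\widehat T:\|T\|\le r\}}^{\,WOT}.$$

### Known results

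For $p=2$, Reid [11] proved that the representation is irreducible exactly when $\mathcal U$ is selective. For $p\ne2$, the best result I know is the following.

**Theorem (Boedihardjo [2, Theorem 1.1]).** *If $p\ne2$ and $\mathcal U$ is selective, then $\mathfrak A_{\mathcal U}=\{S\in B(Y):S\mathcal M\subset\mathcal M\}$ for a nontrivial closed subspace $\mathcal M$. For $p>2$,*
$$\mathcal M=\{(x_n)_{\mathcal U}:\lim_{\mathcal U}\|x_n\|_2=0\}.$$

That paper asks two questions about how far the theorem extends.

* **Problem 1.** Is $\mathfrak A_{\mathcal U}$ reflexive for every $\mathcal U$? That is, does it contain every operator that preserves all its closed invariant subspaces?
* **Problem 2.** For selective $\mathcal U$, does the Kaplansky-type equality $\mathfrak A_{\mathcal U}=\mathfrak B_{\mathcal U}$ hold?

I know of no previous answer to either question for $p\neq2$. Related later work concerns Hilbert space. Chetcuti and Zamora-Avilés [5], continuing [6], determine when $B(H)$ has trivial commutant in its ultrapower. Gould [7] proves an infinite Kadison transitivity theorem for certain representations of the Calkin algebra of $H$.

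### New results

For $p>2$ and $x=(x_n)_{\mathcal U}\in (L^p)^{\mathcal U}$, define
$$V(x)=w\text{-}\lim_{\mathcal U}|x_n|^2\in L^{p/2},\qquad \sigma(x)=\|V(x)\|_{p/2}^{1/2}.$$
Then $\sigma$ is a seminorm with kernel $\mathcal M$ (Section 3). For $S\in B(Y)$, let $N(S)\in[0,\infty]$ be the least $c$ such that
$$\|Sx\|\le c\|x\|\quad\text{and}\quad \sigma(Sx)\le c\,\sigma(x)\qquad(x\in Y).$$

The first theorem replaces weak approximation by exact interpolation on separable subspaces, with norm control.

**Theorem A.** *Let $2<p<\infty$ and let $\mathcal U$ be selective.*

1. *If $N(S)<\infty$ and $F\subset Y$ is separable, there is $T\in B(L^p)$ with $\widehat T|_F=S|_F$ and $\|T\|\le C_pN(S)$.*
2. *We have*
$$\{S:N(S)\le C_p^{-1}\}\subset\overline{\{\widehat T:\|T\|\le1\}}^{\,WOT}\subset\{S:N(S)\le1\}.$$
*In particular, $\mathfrak B_{\mathcal U}=\{S:N(S)<\infty\}$.*
3. *If $F\subset Y$ is finite dimensional, a linear map $L:F\to Y$ is the restriction of some $\widehat T$ if and only if $L(F\cap\mathcal M)\subset\mathcal M$.*

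Part 3 implies Boedihardjo's theorem. It also shows that $0,\mathcal M,Y$ are the only invariant linear subspaces, closed or not. For $p<2$, duality gives $\mathfrak B_{\mathcal U}=\{S:N(S^*)<\infty\}$.

**Theorem B.** *Let $p\ne2$ and let $\mathcal U$ be any nonprincipal ultrafilter.*

1. *There is a rank one operator in $\mathfrak A_{\mathcal U}\setminus\mathfrak B_{\mathcal U}$.*
2. *The algebra $\mathfrak A_{\mathcal U}$ equals $\{S:S\mathcal N\subset\mathcal N\}$ for some closed subspace $\mathcal N$ if and only if $\mathcal U$ is selective.*

**Theorem C.** *Let $p\ne2$. If $\mathcal U$ contains every set of asymptotic density one, then $\mathfrak A_{\mathcal U}$ is not reflexive.*

The ultrafilters in Theorem C exist in ZFC. Thus both problems have negative answers for every $p\neq2$, and in general $\mathfrak A_{\mathcal U}$ cannot be described by invariant subspaces at all. The case $p=2$ with real scalars in Problem 1 is not treated here.

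**Sources of ideas.** Weak limits of squares are the limiting conditional variances used by Haydon, Odell and Schlumprecht [9]. The splitting into flat and peaked functions in Lemma 3 goes back to Kadec and Pełczyński and is also used in [2]. Theorem C adapts Arveson's idea [1] of deriving non-reflexivity from L. Schwartz's failure of spectral synthesis. The main work there is to force the required linear relation on *every* operator on $L^p$.

## 2. Tools

All pairings are bilinear. We use the following known facts.

**(T1) Duality** (see [2, Section 1]). The dual of $(L^p)^{\mathcal U}$ is $(L^q)^{\mathcal U}$. This identifies $(\widehat{L^p})^*$ isomorphically with $\widehat{L^q}$, and $(\widehat T)^*=\widehat{T^*}$. By taking adjoints and annihilators, it suffices to prove Theorems B and C for $p>2$. **From now on, $p>2$.**

**(T2) Selectivity** [3]. An ultrafilter $\mathcal U$ is selective if and only if every map $\mathbb N\to\mathbb N$ is constant or injective on a member of $\mathcal U$. Equivalently, every two-colouring of pairs has a homogeneous set in $\mathcal U$. In that case, given sets $A_j\in\mathcal U$, there is $\{n_0<n_1<\cdots\}\in\mathcal U$ with $n_k\in A_{n_{k-1}}$ for all $k\ge 1$. To see this, colour $j<n$ according to whether $n\in A_j$.

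**(T3) Martingale inequalities** ([4]; see also [8, Theorem 2.12]). Let $(\mathcal E_k)$ be the conditional expectations of a filtration. For martingale differences $d_k$ and functions $g_k\ge0$,
$$\Big\|\sum d_k\Big\|_p\asymp_p\Big(\sum\|d_k\|_p^p\Big)^{1/p}+\Big\|\sum\mathcal E_{k-1}|d_k|^2\Big\|_{p/2}^{1/2},$$
$$\Big\|\sum\mathcal E_{k-1}g_k\Big\|_{p/2}\le C_p\Big\|\sum g_k\Big\|_{p/2}.$$

**(T4) Paving** (Koszmider and Martínez-Celis [10, Theorem 19], after Bourgain). Let $c(n,j)\ge0$ with $\sup_n\sum_jc(n,j)<\infty$. For every nonprincipal $\mathcal U$ and every $\varepsilon>0$, there is $A\in\mathcal U$ such that $\sum_{j\in A\setminus\{n\}}c(n,j)\le\varepsilon$ for all $n\in A$.

**Lemma 1.** *Suppose that $T_n\in B(L^p)$ satisfy $\sum_n|\langle T_ny,w\rangle|\le C\|y\|\|w\|$ for all $y\in L^p$ and $w\in L^q$. Then, for every $\mathcal U$, the ultraproduct $(T_n)_{\mathcal U}$ preserves $Y$, and its restriction to $Y$ lies in $\mathfrak B_{\mathcal U}$.*

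*Proof.* The weak sums $T_A=\sum_{j\in A}T_j$ have norm at most $C$. Given finitely many pairs $y^i\in(L^p)^{\mathcal U}$, $w^i\in(L^q)^{\mathcal U}$, apply (T4) to $c(n,j)=\sum_i|\langle T_jy^i_n,w^i_n\rangle|$. This gives $A\in\mathcal U$ with $|\langle(T_A-T_n)y^i_n,w^i_n\rangle|\le\varepsilon$ for all $n\in A$. Hence $(T_n)_{\mathcal U}$ is in the WOT closure of the operators $T_A^{\mathcal U}$. ∎

## 3. The seminorm $\sigma$

We have $\sigma(x)=\sup_g\lim_{\mathcal U}(\int|x_n|^2g)^{1/2}$, where $g\ge0$ ranges over the unit ball of $(L^{p/2})^*$. So $\sigma$ is a seminorm and $\sigma(x)\le\|x\|$. Since $\int V(x)=\lim_{\mathcal U}\|x_n\|_2^2$, its kernel is $\mathcal M$.

**Lemma 2.** *The following hold for every $\mathcal U$.*

* (a) $\sigma(T^{\mathcal U}x)\le\|T\|\sigma(x)$ *for all* $T\in B(L^p)$.
* (b) *If $S$ is a linear map on $(L^p)^{\mathcal U}$ with $\sigma(Sx)\le\sigma(x)$ for all $x$, then $\|\sum V(Sy^k)\|_{p/2}\le C_p\|\sum V(y^k)\|_{p/2}$ for every finite family $(y^k)$.*
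* (c) *If $Px=w\text{-}\lim_{\mathcal U}x_n$, then $\sigma(x-Px)\le\sigma(x)$.*

*Proof.* (a) For finitely supported weights $\lambda_n\ge0$, averaging $\|T\sum\gamma_n\lambda_n^{1/2}x_n\|_p^p$ over independent Gaussians $\gamma_n$ in the scalar field gives the Marcinkiewicz–Zygmund inequality
$$\Big\|\sum\lambda_n|Tx_n|^2\Big\|_{p/2}\le\|T\|^2\Big\|\sum\lambda_n|x_n|^2\Big\|_{p/2}.$$
By Mazur's theorem, $(V(x),V(T^{\mathcal U}x))$ lies in the norm closed convex hull of the pairs $(|x_n|^2,|Tx_n|^2)$. This proves (a).

(b) For real $t_k$ we have $V(\sum t_ky^k)=\sum t_kt_lv_{kl}$, where $v_{kl}=w\text{-}\lim_{\mathcal U}\operatorname{Re}(y_n^k\overline{y_n^l})$. Testing with rational $t_k$ shows that $(v_{kl})$ is a Gram matrix almost everywhere. Apply the Hilbert-space Khintchine inequality pointwise and integrate:
$$\mathbb E_\epsilon\,\sigma\Big(\sum\epsilon_ky^k\Big)^p\asymp_p\Big\|\sum V(y^k)\Big\|_{p/2}^{p/2}.$$
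Using this for $(y^k)$ and for $(Sy^k)$ proves (b).

(c) Expanding the square gives $V(x-Px)=V(x)-|Px|^2$. ∎

## 4. Proof of Theorem A

Let $\mathbb E_m$ be the conditional expectation onto the dyadic intervals of length $2^{-m}$. The next lemma passes between $L^p$ and its ultrapower while controlling both norms and conditional variances.

**Lemma 3.** *Let $F\subset(L^p)^{\mathcal U}$ be a finite set with fixed representatives, and let $\varepsilon>0$. For every sufficiently large $m$, the following holds for most $n$. There are operators $\alpha_n:L^p\to(L^p)^{\mathcal U}$ and $\beta_n:(L^p)^{\mathcal U}\to L^p$, of norm at most $2$, such that*

* (a) $\|\alpha_nx_n-x\|\le6\varepsilon$ *and* $\|\beta_nx-x_n\|\le4\varepsilon$ *for* $x\in F$;
* (b) $V(\alpha_nf)\le4\,\mathbb E_m|f|^2$ *for* $f\in L^p$;
* (c) $\mathbb E_m|\beta_ny|^2\le2\,\mathbb E_mV(y)+\varepsilon\|y\|^2$ *for* $y\in(L^p)^{\mathcal U}$.

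*Proof.* **Approximation by disjoint functions.** Put $u_n=\sum_{x\in F}|x_n|$, and fix $\eta>0$ with $\eta(2+\sup_n\|u_n\|_p)\le\varepsilon$. The function $R\mapsto\lim_{\mathcal U}\int_{u_n\le R}u_n^p$ is increasing and bounded. Choose an integer $R\ge1$ at which it differs from its supremum by less than $\eta^p$. Let $R_n$ be the largest integer in $[R,R+n]$ with $\int_{R<u_n\le R_n}u_n^p\le\eta^p$. Then $\lim_{\mathcal U}R_n=\infty$.

On $\{u_n\le R\}$, the vector $(x_n)_{x\in F}$ takes values in the sup-norm ball of radius $R$. Partition this ball into finitely many Borel cells of diameter at most $\eta$. Call the indicators of their preimages in $\{u_n\le R\}$ *flat*.

On $\{u_n>R_n\}$, do the same with $(x_n/u_n)_{x\in F}$, and multiply the resulting indicators by $u_n$. Call these functions *peaked*. Their squared $L^2$ norms are at most $R_n^{2-p}\|u_n\|_p^p$, which tends to $0$ along $\mathcal U$.

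We obtain disjointly supported functions $e_{a,n}\ge0$, with $a$ in a fixed finite set, and scalars $c_a(x)$ with $|c_a(x)|\le R$, such that
$$\Big\|x_n-\sum_ac_a(x)e_{a,n}\Big\|_p\le\varepsilon\qquad(x\in F,\ n\in\mathbb N).$$
For flat $a$, let $\phi_a=w\text{-}\lim_{\mathcal U}e_{a,n}$. Put
$$G=\{\phi_a\le2\,\mathbb E_m\phi_a\text{ for all flat }a\}.$$
By martingale convergence, $R|G^c|^{1/p}\le\varepsilon$ for all large $m$. Fix such an $m$.

**The operators.** For $\lambda=(a,I)$, where $I$ is a dyadic interval of length $2^{-m}$, put $e_{\lambda,n}=1_Ie_{a,n}$ and $e_\lambda=(e_{\lambda,n})_{\mathcal U}$. Discard those $\lambda$ with $e_\lambda=0$. For most $n$, all the ratios $\|e_{\lambda,n}\|_p^p/\|e_\lambda\|^p$ lie in $[1/2,2]$. Define
$$e^*_{\lambda,n}(f)=\|e_{\lambda,n}\|_p^{-p}\int fe_{\lambda,n}^{p-1},\qquad e_\lambda^*(y)=\lim_{l,\mathcal U}e^*_{\lambda,l}(y_l).$$
Let $\tilde e_\lambda=1_Ge_\lambda$ for flat $\lambda$, and $\tilde e_\lambda=e_\lambda$ for peaked $\lambda$. Set
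$$\alpha_nf=\sum_\lambda e^*_{\lambda,n}(f)\,\tilde e_\lambda,\qquad\beta_ny=\sum_\lambda e^*_\lambda(y)\,e_{\lambda,n}.$$
Hölder's inequality gives $\sum|e^*_{\lambda,n}(f)|^p\|e_{\lambda,n}\|_p^p\le\|f\|_p^p$, and the same inequality holds in the ultrapower. By disjointness, both operators have norm at most $2$.

(a) Put $x_n'=\sum_{\lambda=(a,I)} c_a(x)e_{\lambda,n}$ and $x'=(x'_n)_{\mathcal U}$. Then $\|x-x'\|\le\varepsilon$, and $\|x_n-x'_n\|_p\le2\varepsilon$ for most $n$. Also $\beta_nx'=x'_n$ and $\|\alpha_nx'_n-x'\|\le R|G^c|^{1/p}\le\varepsilon$. The triangle inequality gives (a).

(b) For peaked $\lambda$ we have $V(\tilde e_\lambda)=0$. For flat $\lambda=(a,I)$,
$$V(\tilde e_\lambda)=1_{G\cap I}\phi_a\le 2\|e_\lambda\|^p\frac{1_I}{|I|}\le4\Big(\int e_{\lambda,n}\Big)\frac{1_I}{|I|}.$$
In this case $e^*_{\lambda,n}(f)$ is an average of $f$, so
$$|e^*_{\lambda,n}(f)|^2\int e_{\lambda,n}\le\int|f|^2e_{\lambda,n}.\tag{1}$$
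By disjointness, $V(\alpha_nf)=\sum|e^*_{\lambda,n}(f)|^2V(\tilde e_\lambda)$, and (b) follows.

(c) We have $\int_I|\beta_ny|^2=\sum_{\lambda=(a,I)}|e^*_\lambda(y)|^2\|e_{\lambda,n}\|_2^2$. By the ultralimit of (1), the flat terms sum to at most $2\int_IV(y)$. The peaked terms sum to at most $\|y\|^2\sum_{\lambda\text{ peaked}}\|e_{\lambda,n}\|_2^2/\|e_\lambda\|^2$. For most $n$, this is at most $\varepsilon2^{-m}\|y\|^2$ for all $y$. ∎

**Proof of part 1.** Assume $N(S)\le1$. Extend $S$ to $(L^p)^{\mathcal U}$ as $S(1-P)$. The extension has norm at most $2$, and by Lemma 2(c) it does not increase $\sigma$.

Let $(x^i)$ be dense in $F$. Put $F_j=\{x^i,Sx^i:i\le j\}\subset Y$, and fix representatives of all these vectors. Choose $m(1)<m(2)<\cdots$ such that Lemma 3 applies to $F_j$, $\varepsilon=2^{-j}$ and $m=m(j)$, and such that
$$\|x_j-\mathbb E_{m(j)}x_j\|_p\le2^{-j}\qquad(x\in F_j).$$
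Let $A_j$ be the set of $n$ for which this application of Lemma 3 provides operators and for which
$$\|\mathbb E_{m(j)}x_n\|_p\le2^{-j}\qquad(x\in F_j).$$
Since $F_j\subset Y$ and $\mathbb E_{m(j)}$ has finite rank, $A_j\in\mathcal U$.

By (T2), choose $\{n_0<n_1<\cdots\}\in\mathcal U$ with $n_k\in A_{n_{k-1}}$. Write $\alpha^k,\beta^k$ for the operators corresponding to $j=n_{k-1}$ and $n=n_k$. Put $\mathcal E_k=\mathbb E_{m(n_k)}$ and $\Delta_k=\mathcal E_k-\mathcal E_{k-1}$, and define
$$T=\sum_{k\ge1}\Delta_k\,\beta^kS\alpha^k\,\Delta_k .$$

We first show that this series converges strongly. For $f\in L^p$, put $d_k=\Delta_kf$, $y^k=S\alpha^kd_k$ and $d'_k=\Delta_k\beta^ky^k$. Then $\|y^k\|\le4\|d_k\|_p$ and $\|d'_k\|_p\le16\|d_k\|_p$. By Lemma 3(c),
$$\mathcal E_{k-1}|d'_k|^2\le\mathcal E_{k-1}|\beta^ky^k|^2\le2\,\mathcal E_{k-1}V(y^k)+16\cdot2^{-n_{k-1}}\|d_k\|_p^2.$$
For sums over any finite interval of indices, (T3), Lemma 2(b) and Lemma 3(b) give, in this order,
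$$\Big\|\sum\mathcal E_{k-1}V(y^k)\Big\|_{p/2}\lesssim_p\Big\|\sum V(y^k)\Big\|_{p/2}\lesssim_p\Big\|\sum V(\alpha^kd_k)\Big\|_{p/2}\le4\Big\|\sum\mathcal E_{k-1}|d_k|^2\Big\|_{p/2}.$$
Applying (T3) to both martingales yields $\|\sum d'_k\|_p\le C_p\|\sum d_k\|_p$. Since $\sum d_k$ converges and has norm at most $2\|f\|_p$, the series defining $T$ converges strongly, and $\|T\|$ is bounded in terms of $p$ alone.

For $x\in\bigcup_jF_j$, our choices give
$$\|x_{n_k}-\Delta_kx_{n_k}\|_p\to0,\qquad\|\alpha^kx_{n_k}-x\|\to0,\qquad\|\beta^kx-x_{n_k}\|_p\to0.$$
Hence, for $x=x^i$, with errors measured in norm,
$$Tx_{n_k}=\Delta_k\beta^kS\alpha^k\Delta_kx_{n_k}+o(1)=\Delta_k\beta^kSx+o(1)=(Sx)_{n_k}+o(1).$$
Because $\{n_k\}\in\mathcal U$, we get $\widehat Tx^i=Sx^i$ for all $i$. This proves part 1.

**Proof of part 2.** The first inclusion follows from part 1. The set $\{S:N(S)\le1\}$ is convex and strongly closed, hence WOT closed. So the second inclusion follows from Lemma 2(a). *This second inclusion holds for every $\mathcal U$.*

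**Proof of part 3.** Necessity follows from Lemma 2(a). For sufficiency, take a basis $x^1,\dots,x^d$ of $F$ whose first $r$ vectors span $F\cap\mathcal M$. Let $f_1,\dots,f_d$ be the coordinate functionals.

For $i>r$, the functional $f_i$ vanishes on $F\cap\ker\sigma$, so $|f_i|\le C\sigma$ on $F$. Extend it to $Y$ with the same bound by Hahn–Banach. For $i\le r$, take any bounded extension. Then $S=\sum_if_i(\cdot)Lx^i$ extends $L$. Since $\sigma(Lx^i)=0$ for $i\le r$, we have $N(S)<\infty$. Now apply part 1. ∎

## 5. Proof of Theorem B

Let $(r_n)$ be the Rademacher functions, and put $r=(r_n)_{\mathcal U}\in Y$. Then $\sigma(r)=1$. By Khintchine's inequality and duality,
$$\sum_n|\langle r_n,w\rangle|^2\le C_p\|w\|_q^2\qquad(w\in L^q).\tag{2}$$

**Part 1.** Let $(\xi_n)$ be independent, identically distributed, symmetric real functions in $L^q\setminus L^2$. Define
$$Sy=\Big(\lim_{\mathcal U}\langle y_n,\xi_n\rangle\Big)r .$$
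The truncations $\xi_n^t=\xi_n1_{|\xi_n|\le t}$ are orthogonal and uniformly bounded in $n$. By Bessel's inequality and (2), Lemma 1 applies to $T_n=\langle\cdot,\xi_n^t\rangle r_n$. The resulting elements of $\mathfrak B_{\mathcal U}$ converge in norm to $S$ as $t\to\infty$. Hence $S\in\mathfrak A_{\mathcal U}$.

Let $x^t=(\xi^t_n)_{\mathcal U}\in Y$. By independence, $V(x^t)$ is the constant $\|\xi_1^t\|_2^2$. Therefore
$$\sigma(x^t)=\|\xi^t_1\|_2,\qquad \sigma(Sx^t)=\|\xi_1^t\|_2^2.$$
Since $\|\xi_1^t\|_2\to\infty$, we have $N(S)=\infty$. By the second inclusion in Theorem A(2), which holds for every $\mathcal U$, it follows that $S\notin\mathfrak B_{\mathcal U}$.

**Part 2.** Sufficiency is Boedihardjo's theorem, and it also follows from Theorem A(3). Conversely, suppose that $f:\mathbb N\to\mathbb N$ is neither constant nor injective on any member of $\mathcal U$. Put
$$Y_1=Y\cap\{(x_{f(n)})_{\mathcal U}:(x_k)\text{ bounded in }L^p\},$$
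$$Y_2=\{y\in Y:\lim_{\mathcal U}\langle y_n,w_{f(n)}\rangle=0\text{ for every bounded }(w_k)\subset L^q\}.$$
Both subspaces are invariant. Both are closed, since the second set in the definition of $Y_1$ is an isometric copy of $(L^p)^{f(\mathcal U)}$. Testing against norming functionals shows that $Y_1\cap Y_2=0$. Also $0\neq(r_{f(n)})_{\mathcal U}\in Y_1$.

We claim that $r\in Y_2$. Otherwise, there are a bounded sequence $(w_k)$, an $\varepsilon>0$ and $A\in\mathcal U$ with $|\langle r_n,w_{f(n)}\rangle|\ge\varepsilon$ on $A$. By (2), the fibres of $f|_A$ have bounded size. So $A$ is a finite union of sets on which $f$ is injective. One of these sets belongs to $\mathcal U$, a contradiction.

Thus $\mathfrak A_{\mathcal U}$ has two incomparable closed invariant subspaces. But the only closed invariant subspaces of $\{S:S\mathcal N\subset\mathcal N\}$ are $0$, $\mathcal N$ and $Y$. ∎

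## 6. Proof of Theorem C

We start from a positive operator $K_0$ supported on a hypersurface $\{f=0\}$ and having a bounded transversal derivative $K'$. We approximate the hypersurface by sparse graphs and encode these graphs in a complemented subspace of $L^p$. A copy of $K'$ will then preserve all invariant subspaces, while $f$ will define a functional that separates this copy from $\mathfrak A_{\mathcal U}$.

### 6.1. A differentiable family of positive operators

Fix an integer $d>p$, and let $\Omega=[0,1]^d\times[0,1]$ with Lebesgue measure. Extend functions on $\Omega$ by zero, and put
$$K_tg(x,u)=\int_{[0,1]^d}g(x',\,u+t+x\cdot x')\,dx',\qquad (x,u)\in\Omega,\ t\in\mathbb R.$$
Each $K_t$ is a positive contraction on $L^r(\Omega)$ for $1\le r\le\infty$.

**Lemma 4.** *The operator $K_0$ is compact on $L^2(\Omega)$. There is $K'\in B(L^p(\Omega))$ such that $t^{-1}(K_t-K_0)\to K'$ strongly as $t\to0$. For $g\in L^p(\Omega)$ and $h\in L^q(\Omega)$,*
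$$\langle K_0|g|,|h|\rangle=0\quad\Longrightarrow\quad\langle K'g,h\rangle=0.\tag{3}$$

*Proof.* Let $\mathcal R$ be given by the formula for $K_0$, but acting on $[0,1]^d\times\mathbb R$. After Fourier transformation in $u$, it acts at frequency $\lambda$ by the kernel $e^{i\lambda x\cdot x'}$ on $L^2([0,1]^d)$. By Plancherel's theorem, this operator has norm at most $\min(1,(2\pi/|\lambda|)^{d/2})$.

Take a standard smooth dyadic partition of unity $\sum_{l\ge0}\chi_l(\lambda)=1$. Let $\mathcal R_l$ be $\mathcal R$ followed by the Fourier multiplier $\chi_l$ in the variable $u$. Then
$$\|\mathcal R_l\|_{2\to2}\le C2^{-ld/2},\qquad\|\partial_u\mathcal R_l\|_{2\to2}\le C2^{l-ld/2},\qquad\|\partial_u\mathcal R_l\|_{\infty\to\infty}\le C2^l.$$
Each $\mathcal R_l$ has a bounded kernel, so its compression to $\Omega$ is Hilbert–Schmidt. The first estimate therefore shows that $K_0$ is compact.

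Interpolating the other two estimates gives $\|\partial_u\mathcal R_l\|_{p\to p}\le C2^{l(1-d/p)}$, which is summable. Thus $\partial_u\mathcal R$ is bounded on $L^p$, and the translates of $\mathcal Rg$ in $u$ are differentiable in $L^p$. Let $K'$ be the compression of $\partial_u\mathcal R$ to $\Omega$.

To prove (3), split $g$ and $h$ into the positive and negative parts of their real and imaginary parts. This reduces the claim to $g,h\ge0$. The function $t\mapsto\langle K_tg,h\rangle$ is then nonnegative on $\mathbb R$ and vanishes at $0$. So its derivative at $0$ vanishes. ∎

For $\omega=(x,u)$ and $\omega'=(x',u')$, write
$$f(\omega,\omega')=u'-u-x\cdot x'=\sum_{i=1}^{d+2}\psi_i(\omega)\varphi_i(\omega'),$$
where the $\psi_i$ and $\varphi_i$ are polynomials restricted to $\Omega$. The definition of $K_t$ gives $\sum_i\langle K_t\varphi_i,\psi_i\rangle=t\langle K_t1,1\rangle$. Differentiating at $0$, we obtain
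$$\sum_i\langle K'\varphi_i,\psi_i\rangle=\langle K_01,1\rangle>0.\tag{4}$$

### 6.2. Sparse graphs

Let $\nu$ be the measure on $\Omega\times\Omega$ with $\nu(A\times B)=\langle K_01_B,1_A\rangle$. It is concentrated on $\{f=0\}$, and both its marginals are dominated by Lebesgue measure.

For $k\ge1$, let $\mathcal P_k$ be the partition of $\Omega$ into cubes of side $k^{-3}$, and put $M_k=|\mathcal P_k|$. Let $F_k\subset L^p(\Omega)$ be the space of step functions for this partition, and let $\Pi_k$ be the conditional expectation onto $F_k$. A matrix $R$ acts on $F_k$ by $(Rg)(a)=\sum_bR(a,b)g(b)$. We identify a subset of $\mathcal P_k\times\mathcal P_k$ with its $0$–$1$ matrix.

**Lemma 5.** *For $1\le j\le k$, there is $\Gamma_{j,k}\subset\mathcal P_k\times\mathcal P_k$ with the following properties.*

* (a) $|\Gamma_{j,k}|\le2jM_k$, *and* $\nu(a\times b)>0$ *for every* $(a,b)\in\Gamma_{j,k}$.
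* (b) $\|\Gamma_{j,k}\|_{F_k\to F_k}\le2j^2$.
* (c) $\langle K_0g,h\rangle\le\langle\Gamma_{j,k}g,h\rangle+3/j$ *for all* $g,h\in F_k$ *with values in* $[0,1]$.

*Proof.* Write $M=M_k$. Sample $2jM$ pairs $(a,b)$ independently, with probabilities proportional to $\nu(a\times b)$. There are at most $4^M$ rectangles $A\times B$ in which $A$ and $B$ are unions of cubes. Since $4^M(1-1/j)^{2jM}\le(4e^{-2})^M<1$, some sample meets every such rectangle with $\nu(A\times B)\ge1/j$.

View this sample as a bipartite graph. On each side, at most $M/j$ vertices have degree greater than $2j^2$. Delete all edges at these vertices, and let $\Gamma=\Gamma_{j,k}$ be the remaining graph. Then (a) holds, and (b) follows from Schur's test.

Given $A$ and $B$, remove the high-degree vertices from both. Also remove from $A$ every vertex that has a $\Gamma$-neighbour in $B$. The vertices removed in this last step have total measure at most $\langle\Gamma1_B,1_A\rangle$. The remaining rectangle misses the sample, so its $\nu$-measure is less than $1/j$. The bounds on the marginals of $\nu$ now give
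$$\nu(A\times B)\le\langle\Gamma1_B,1_A\rangle+3/j.$$
This is (c) for indicator functions. The general case follows by taking convex combinations. ∎

Put $\Gamma_{j,k}=0$ for $j>k$. Let $G_k=\bigcup_{j\le k}\Gamma_{j,k}$ and $G_k(a)=\{b:(a,b)\in G_k\}$. Let $f_k(a,b)$ be the average of $f$ over $a\times b$. The function $f$ is Lipschitz, and it has a zero in $a\times b$ whenever $(a,b)\in G_k$. Hence, with $C$ depending only on $d$,
$$|G_k|\le2k^2M_k,\qquad |f_k|\le C\ \text{ everywhere},\qquad|f_k|\le Ck^{-3}\ \text{ on }G_k.\tag{5}$$

### 6.3. Encoding the graphs in $L^p$

Since $p>2$, we can choose integers $s_k$ with
$$M_k\,s_k^{1/p-1/2}\le1/k.\tag{6}$$
Let $Z_k=\{1,\dots,s_k\}^{\mathcal P_k}$. For $D\subset\mathcal P_k$, let $\|\cdot\|_D$ be the following mixed norm on functions on $Z_k$: first take the $\ell^2$ norm in the coordinates outside $D$, then take the $\ell^p$ norm in the coordinates in $D$. As $p>2$,
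$$D\subset D'\quad\Longrightarrow\quad\|\cdot\|_{D'}\le\|\cdot\|_D.\tag{7}$$

Partition $\mathbb N$ into consecutive intervals $I$. Give each interval a level $k$, and identify it with $Z_k$. Use the levels in increasing order, repeating level $k$ exactly $k|Z_{k+1}|$ times. Then $|I|/\min I\to0$. Write $k(n)$ for the level of the interval containing $n$, so that $k(n)\to\infty$.

For an interval $I$ of level $k$, let $E_I$ and $E'_I$ be the spaces of scalar arrays on $\mathcal P_k\times I$ with the norms
$$\|y\|_{E_I}^p=\frac1{M_k}\sum_b\|y(b,\cdot)\|_{\{b\}}^p,\qquad\|y\|_{E'_I}^p=\frac1{M_k}\sum_a\|y(a,\cdot)\|_{G_k(a)}^p.$$
The $\ell^p$-sum $E$ of all the spaces $E_I$ and $E'_I$ is an $\ell^p$-sum of finite dimensional Hilbert spaces. By Khintchine's inequality, it is isomorphic to a complemented subspace of $\ell^p(L^p)\cong L^p$. Theorem C is unaffected by passing to an equivalent norm, so we identify $L^p$ with $E\oplus_pX_0$ for some space $X_0$.

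For $n\in I$, let $J_n:F_{k(n)}\to E_I$ and $J'_n:F_{k(n)}\to E'_I$ place a step function in column $n$. Let $Q_n,Q'_n:L^p\to F_{k(n)}$ read off column $n$ of the $E_I$ and $E'_I$ components, respectively. The maps $J_n,J_n'$ are isometries, and $Q_n,Q'_n$ are contractions. If $g_n\in F_{k(n)}$ is a bounded sequence, then $(J_ng_n)$ and $(J_n'g_n)$ are weakly null.

The next two lemmas show that entries on the graphs are permitted, while entries off the graphs are negligible on average.

**Lemma 6.** *Fix $j$. If $R_n$ are matrices with $|R_n|\le\Gamma_{j,k(n)}$ entrywise, then $(J'_nR_nQ_n)_{\mathcal U}|_Y\in\mathfrak A_{\mathcal U}$.*

*Proof.* Let $|\epsilon_n|\le1$ and $T=\sum\epsilon_nJ'_nR_nQ_n$. This operator maps each $E_I$ into $E'_I$ and vanishes on the other summands. For $y\in E_I$, where $I$ has level $k$, (7) gives
$$\|(Ty)(a,\cdot)\|_{G_k(a)}\le\sum_b\Gamma_{j,k}(a,b)\|y(b,\cdot)\|_{G_k(a)}\le\sum_b\Gamma_{j,k}(a,b)\|y(b,\cdot)\|_{\{b\}}.$$
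By Lemma 5(b), $\|T\|\le2j^2$. Since the $\epsilon_n$ are arbitrary, the hypothesis of Lemma 1 holds. ∎

**Lemma 7.** *For $T\in B(L^p)$, put*
$$\theta_n(T)=\sum_i\langle Q'_nTJ_n\Pi_{k(n)}\varphi_i,\psi_i\rangle.$$
*Then $\frac1N\sum_{n\le N}|\theta_n(T)|\to0$.*

*Proof.* Assume $\|T\|\le1$. Fix an interval $I$ of level $k$, and write $M=M_k$ and $s=s_k$. Let $T_n$ be the matrix of $Q'_nTJ_n$. Then $|T_n(a,b)|\le1$ and
$$\theta_n(T)=\frac1M\sum_{a,b}T_n(a,b)f_k(a,b).$$

Suppose that $(a,b)\notin G_k$. Partition $I=Z_k$ into lines $L$ of $s$ points along which only coordinate $b$ varies. For signs $\epsilon_n$, the vector $y_\epsilon=\sum_{n\in L}\epsilon_nJ_n1_b$ has norm $(s/M)^{1/p}$. Since $b\notin G_k(a)$, the line $L$ lies in a single $\ell^2$ block of the norm $\|\cdot\|_{G_k(a)}$. Therefore
$$\sum_{n\in L}|(Q'_nTy_\epsilon)(a)|^2\le M^{2/p}\|Ty_\epsilon\|^2\le s^{2/p}.$$
Averaging over the signs and keeping only the diagonal terms gives $\sum_{n\in L}|T_n(a,b)|^2\le s^{2/p}$. By Cauchy–Schwarz, the average of $|T_n(a,b)|$ over $n\in I$ is at most $s^{1/p-1/2}$.

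Now treat the pairs inside and outside $G_k$ separately. By (5) and (6),
$$\frac1{|I|}\sum_{n\in I}|\theta_n(T)|\le2k^2\cdot Ck^{-3}+CMs^{1/p-1/2}\le\frac{3C}k.$$
The levels tend to infinity and $|I|/\min I\to0$, so the lemma follows. ∎

### 6.4. The counterexample

Let $\mathcal U$ contain every set of density one. For $y\in Y$, put $g_n=Q_ny_n$ and $g=w\text{-}\lim_{\mathcal U}g_n\in L^p(\Omega)$. Define $S\in B(Y)$ by
$$Sy=(J'_n\Pi_{k(n)}K'g)_{\mathcal U}.$$
For $w\in(L^q)^{\mathcal U}$, let $h_n\in F_{k(n)}$ be the step function satisfying $\langle J'_nv,w_n\rangle=\int vh_n$ for all $v\in F_{k(n)}$. The sequence $(h_n)$ is bounded in $L^q(\Omega)$. If $h=w\text{-}\lim_{\mathcal U}h_n$, then
$$\langle Sy,w\rangle=\langle K'g,h\rangle.\tag{8}$$

**The operator $S$ preserves every closed invariant subspace of $\mathfrak A_{\mathcal U}$.** By Hahn–Banach and (T1), it suffices to show that $\langle Sy,w\rangle=0$ whenever $w$ annihilates $\mathfrak A_{\mathcal U}y$.

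Fix such $y$ and $w$, and fix $j$. Multiply the entries of $\Gamma_{j,k(n)}$ by unimodular scalars to obtain matrices $R_n$ with $\langle R_ng_n,h_n\rangle=\langle\Gamma_{j,k(n)}|g_n|,|h_n|\rangle$. By Lemma 6,
$$\lim_{\mathcal U}\langle\Gamma_{j,k(n)}|g_n|,|h_n|\rangle=0.$$
For $L>0$, Lemma 5(c) now gives
$$\lim_{\mathcal U}\big\langle K_0\min(|g_n|,L),\ \min(|h_n|,L)\big\rangle\le3L^2/j.$$
Since $j$ is arbitrary, this limit is zero. Let $u^L$ and $v^L$ be the weak limits along $\mathcal U$ of the two truncated sequences. As $K_0$ is compact on $L^2(\Omega)$, we get $\langle K_0u^L,v^L\rangle=0$.

We have $\int(|g_n|-L)_+\le L^{1-p}\|g_n\|_p^p$. Hence, as $L\to\infty$, the functions $u^L$ increase to $w\text{-}\lim_{\mathcal U}|g_n|$, which dominates $|g|$. In the same way, the functions $v^L$ increase to a function dominating $|h|$. Monotone convergence gives $\langle K_0|g|,|h|\rangle=0$. By (3) and (8), $\langle Sy,w\rangle=0$.

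**The operator $S$ is not in $\mathfrak A_{\mathcal U}$.** Put $y^i=(J_n\Pi_{k(n)}\varphi_i)_{\mathcal U}\in Y$, and define $w^i\in(L^q)^{\mathcal U}$ by $\langle z,w_n^i\rangle=\langle Q'_nz,\psi_i\rangle$. The functional
$$\Theta(R)=\sum_{i=1}^{d+2}\langle Ry^i,w^i\rangle$$
is WOT continuous on $B(Y)$. For $T\in B(L^p)$ and $\varepsilon>0$, Lemma 7 shows that $\{n:|\theta_n(T)|<\varepsilon\}$ has density one. Thus $\Theta(\widehat T)=\lim_{\mathcal U}\theta_n(T)=0$, and $\Theta$ vanishes on $\mathfrak A_{\mathcal U}$.

For the pair $(y^i,w^i)$, the weak limits in (8) are $g=\varphi_i$ and $h=\psi_i$. By (4),
$$\Theta(S)=\sum_i\langle K'\varphi_i,\psi_i\rangle>0.$$
Hence $S\notin\mathfrak A_{\mathcal U}$, and $\mathfrak A_{\mathcal U}$ is not reflexive. ∎

**Remark.** The space $E$ is also isomorphic to a complemented subspace of $\ell^p$. The same proof therefore gives Theorem C for the Calkin representation of $B(\ell^p)$, where $1<p<\infty$ and $p\ne2$.

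## References

1. W. Arveson, *Operator algebras and invariant subspaces*, Ann. of Math. 100 (1974), 433–532.
2. M. T. Boedihardjo, *Calkin representations for $L^p$*, arXiv:1707.09658.
3. D. Booth, *Ultrafilters on a countable set*, Ann. Math. Logic 2 (1970), 1–24.
4. D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.
5. E. Chetcuti and B. Zamora-Avilés, *On the commutant of $B(H)$ in its ultrapower*, arXiv:2108.02168.
6. I. Farah, N. C. Phillips and J. Steprāns, *The commutant of $L(H)$ in its ultrapower may or may not be trivial*, arXiv:0808.3763.
7. M. Gould, *An infinite transitivity theorem*, arXiv:2512.07549.
8. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
9. R. Haydon, E. Odell and Th. Schlumprecht, *Small subspaces of $L_p$*, Ann. of Math. 173 (2011), 169–209.
10. P. Koszmider and A. Martínez-Celis, *Rosenthal families, pavings and generic cardinal invariants*, arXiv:1911.01336.
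11. G. A. Reid, *On the Calkin representations*, Proc. London Math. Soc. 23 (1971), 547–564.
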